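\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coker}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cl}{Cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Fitting ideals via spanning trees]
{Fitting ideals of minus class groups via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
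\keywords{class groups, Fitting ideals, CM-fields, spanning trees}
\subjclass[2020]{11R29}

\begin{document}

\begin{abstract}
Let $K/k$ be a finite abelian CM-extension.
Assuming the equivariant Tamagawa number conjecture, Atsuta and Kataoka
found the Fitting ideal of the minus $T$-ray class group of $K$, away from $2$.
We give a short proof of their formula by listing the maximal minors of a
single presentation matrix, which turn out to be indexed by trees.
Their formula for the shifted Fitting ideal is a special case of the same computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fitting ideals give a precise way to compare the Galois action on class groups
with values of $L$-functions.
Let $K$ be a CM-field which is a finite abelian extension of a totally real field $k$.
Throughout, we invert $2$ and consider minus components.

For $k=\Q$, the Fitting ideal of the minus class group was found by
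Kurihara and Miura \cite{KM}.
Over a general $k$, the Pontryagin dual was understood first.
Greither \cite{Gre} and Kurihara \cite{Kur} treated the duals of the class group
and of the $T$-ray class group $\Cl_K^T$ under the equivariant Tamagawa number
conjecture (eTNC), and Dasgupta and Kakde \cite{DK} proved Kurihara's formula
unconditionally.
The formula for $\Cl_K^{T,-}$ itself is due to Atsuta and Kataoka
\cite[Theorems 1.1 and 1.4]{AK}, again under eTNC.
They express the answer through the shifts of Fitting ideals of \cite{Kat},
and then evaluate the shifts.
A recent application of their theorem appears in Popescu--Yin \cite{PY}.

In this paper we prove the formula of Atsuta and Kataoka {\it directly from the
definition of the Fitting ideal}.
We now state the results and compare the two arguments.

\subsection{The formula for the Fitting ideal}\label{ss:formula}

We begin with the local factors.
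Let $G$ be a finite abelian group.
For a subgroup $H$, put $\nu_H=\sum_{\sigma\in H}\sigma$ and
$\II_H=\Ker(\Z[G]\to\Z[G/H])$.
By a {\it local datum} we mean subgroups $I\subset D\subset G$ together with
an element $\varphi$ which generates $D/I$.
To such a datum we attach
\[
e=\frac{\nu_I}{\#I},\qquad u=1-e\varphi^{-1},\qquad h=u+\nu_I
\]
in $\Q[G]$, and the module $A=\Z[G/I]/(1-\varphi^{-1}+\#I)$.

\begin{defn}\label{defn:E}
Write $I=C_1\times\dots\times C_s$ in any way as a product of cyclic groups,
trivial factors being allowed.
Put $\nu_l=\nu_{C_l}$, and $\nu_L=\prod_{l\in L}\nu_l$ for $L\subset\{1,\dots,s\}$.
We define an ideal $\JJ$ and a fractional ideal $\EE$ of $\Z[G]$ by
\[
\JJ=\sum_{L\subsetneq\{1,\dots,s\}}\nu_L\,\II_D^{\,s-1-\#L},
\qquad
\EE=(\nu_I,\ u\JJ).
\]
\end{defn}

Grouping the terms by $\#L$ shows that $\JJ$ is the ideal of
\cite[Definition 1.2]{AK}.

Now take $G=\Gal(K/k)$, with complex conjugation $j$.
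A superscript $-$ denotes base change to $\Z[G]^-=\Z[1/2][G]/(1+j)$.
The inertia group, decomposition group and arithmetic Frobenius at a finite prime
$v$ of $k$ form a local datum $(I_v,D_v,\varphi_v)$, and the objects attached to it
carry the subscript $v$.
Let $S_\infty$ be the set of infinite places of $k$, and $S$ the set of
{\it finite} primes of $k$ which ramify in $K$.

Fix a finite set $T$ of finite primes of $k$, disjoint from $S$, such that no root
of unity $\zeta\neq1$ in $K$ is congruent to $1$ modulo every prime above $T$.
Let $\Cl_K^T$ be the ray class group of $K$ modulo the product of the primes above $T$.
For a character $\chi$ of $G$, with idempotent $\epsilon_\chi$ and primitive
$L$-function $L(s,\chi)$, put
\[
L_T(0,\chi)=L(0,\chi)\prod_{v\in T}\bigl(1-\chi(\varphi_v)N(v)\bigr),
\]
where $N(v)$ is the absolute norm.
Finally put $\omega_T=\sum_\chi L_T(0,\chi)\,\epsilon_{\chi^{-1}}\in\Q[G]$.

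\begin{thm}[Atsuta--Kataoka]\label{thm:main}
If eTNC holds for $K/k$, then
\[
\Fitt_{\Z[G]^-}\bigl(\Cl_K^{T,-}\bigr)
=\omega_T^-\prod_{v\in S}\EE_v^-
=\omega_T^-\prod_{v\in S}h_v^-\Fitt^{[1]}_{\Z[G]^-}(A_v^-).
\]
\end{thm}

The first equality is proved in \S\ref{sec:class}.
The shift $\Fitt^{[1]}$, recalled in \S\ref{sec:Fitt}, plays no part in that proof.
The second equality is the minus component of the next theorem, which is
proved in \S\ref{ss:shift}.

\begin{thm}[Atsuta--Kataoka]\label{thm:shift}
Every local datum in a finite abelian group $G$ satisfies
$h\Fitt^{[1]}_{\Z[G]}(A)=\EE$.
\end{thm}

\subsection{Quotients of local modules}\label{ss:key}

We deduce both theorems from one algebraic statement.
Given a local datum, consider the $\Z[G]$-module
\[
W=\{(x,y)\in\Z[G]\oplus\Z[G/I]\mid \overline{x}=(1-\varphi^{-1})y\},
\]
where the bar denotes the image in $\Z[G/I]$.
It is induced from the local module of Gruenberg and Weiss that is used in
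\cite{Gre}, \cite{Kur} and \cite{AK}.
Define
\[
\iota:W\to\Q[G],\qquad \iota(x,y)=(1-e)x+ey.
\]
Since $u=(1-e)+e(1-\varphi^{-1})$ and $e(1-\varphi^{-1})y=ex$, we have
\begin{equation}\label{eq:iota}
u\,\iota(x,y)=x,\qquad \nu_I\,\iota(x,y)=\nu_I\,y.
\end{equation}

\begin{thm}\label{thm:key}
Let $R$ be a commutative $\Z[G]$-algebra without $\Z$-torsion.
Take $n$ local data, with associated objects $W_t,\iota_t,\EE_t$ for $1\le t\le n$,
and any $R$-homomorphism
\[
\psi:R^n\to\bigoplus_{t=1}^n W_t\otimes_{\Z[G]}R.
\]
Let $\delta\in R\otimes\Q$ be the determinant of
$(\bigoplus_t\iota_t)\circ\psi:R^n\to(R\otimes\Q)^n$.
Then
\[
\Fitt_R(\Coker\psi)=\delta\,\EE_1\cdots\EE_n R.
\]
\end{thm}

The proof, given in \S\ref{sec:minors}, runs as follows.
The module $W$ has $s+1$ generators, one for Frobenius and one for each $C_l$.
If we view these as vertices, its relations are edges and loops.
A non-zero maximal minor uses exactly $s$ of these relations, namely the loops at
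some set $L$ and a spanning tree on the other vertices.
The loops contribute $\nu_L$ and the trees contribute $\II_D^{\,s-1-\#L}$.
This is Definition \ref{defn:E}, term by term.

In \cite[\S4]{AK}, Frobenius is kept apart from inertia.
The authors therefore determine all the higher Fitting ideals of $\II_I$, using a
tensor product of resolutions, a Koszul complex and an induction on $s$.
They then need a further induction to identify a weighted sum of these ideals
with $\JJ$, and the theory of shifts to return to the class group.
Working with $W$ itself makes these steps unnecessary.

Some of our ingredients have precedents.
The relations for $W$ extend the familiar ones for an augmentation ideal, used in
Greither--Kurihara \cite{GK} and in \cite{AK}.
Graphs were used to study minors of related matrices by
Greither--Kurihara--Tokio \cite{GKT}.
Lemma \ref{lem:tree} is the classical computation behind the tree-counting formulas
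of Kirchhoff and Cayley.

\subsection{The role of eTNC}\label{ss:eTNC}

Like \cite{AK}, we start from Kurihara's description of $\Cl_K^{T,-}$ as a cokernel.
We do not need the evaluation of its determinant in \cite[Theorem 3.6]{Kur},
on which \cite{AK} relies.
We use eTNC only through the equalities of principal ideals \eqref{eq:St}, taken
separately for each subfield of $K$.
The passage to subfields follows the treatment of the dual class group in
\cite[Proposition 3.1]{Kur} and \cite[Appendix B]{DK}.

The minus part of eTNC has now been proved, by Bullach--Burns--Daoud--Seo
\cite{BBDS} away from $2$ and by Dasgupta--Kakde--Silliman \cite{DKS}.
So Theorem \ref{thm:main} is known to hold unconditionally.
Our proof also gives this without those results; see Remark \ref{rem:uncond}.

\section{Fitting ideals and block determinants}\label{sec:Fitt}

Let $R$ be a commutative ring, and let $X$ be the quotient of $R^N$ by the rows of
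a finite matrix.
The Fitting ideal $\Fitt_R(X)$ is generated by the $N\times N$ minors of the matrix.
It depends only on $X$ and commutes with base change.

Let $R$ be $\Z[G]$ or $\Z[G]^-$, and let $0\to Y\to P\to X\to0$ be an exact sequence
of finite $R$-modules in which $P$ has projective dimension at most one.
The first shift is
\[
\Fitt^{[1]}_R(X)=\Fitt_R(P)^{-1}\Fitt_R(Y).
\]
It depends only on $X$ by \cite[Theorem 2.6 and Proposition 2.7]{Kat}.
It commutes with taking minus components, since that functor is exact.

We will use the following identity.

\begin{lem}\label{lem:block}
For $1\le t\le n$, let $B_t$ be an $s_t\times(s_t+1)$ matrix over a commutative ring,
and put $\lambda_t(z)=\det\binom{z}{B_t}$ for row vectors $z$ of length $s_t+1$.
Then, for row vectors $z_{it}$ of length $s_t+1$,
\[
\det\begin{pmatrix}
z_{11}&\cdots&z_{1n}\\
\vdots&&\vdots\\
z_{n1}&\cdots&z_{nn}\\
B_1&&\\
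&\ddots&\\
&&B_n
\end{pmatrix}
=\pm\det\bigl(\lambda_t(z_{it})\bigr)_{i,t},
\]
with a sign depending only on $s_1,\dots,s_n$.
\end{lem}

\begin{proof}
Both sides are multilinear and alternating in the top $n$ rows, so we may suppose
that each of these rows is supported in one block of columns.
If block $t$ receives none of them, both sides vanish: on the left $s_t+1$ columns
are supported in $s_t$ rows, and on the right column $t$ is zero.
Otherwise we may suppose that row $t$ is supported in block $t$ for all $t$.
A fixed permutation of the rows then makes the left matrix block diagonal, with
determinant $\prod_t\lambda_t(z_{tt})$.
\end{proof}

\section{Fitting ideals of ray class groups}\label{sec:class}

In this section we derive the first equality of Theorem \ref{thm:main} from
Theorem \ref{thm:key}.
It can be checked after tensoring with $\Z_p$ for each odd prime $p$, so we fix
such a $p$.

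\subsection{Review of Kurihara's construction}

Let $F$ run over the CM-fields with $k\subset F\subset K$.
Put $R_F=\Z_p[\Gal(F/k)]/(1+j)$ and $R=R_K$.
Choose a finite set $S'\supset S_\infty\cup S$ of places of $k$, disjoint from $T$.
We take it so large that the primes above it generate every $\Cl_F^T$ and its
decomposition groups generate $G$.

For finite $v\in S'$, let $W_{F,v}$ be the base change to $R_F$ of the module $W$
attached to the local datum of $v$ in $\Gal(F/k)$.
For $v\in S_\infty$, let $W_{F,v}=R_F$.
Restriction from $K$ to $F$, applied to each coordinate, gives maps
$W_{K,v}\to W_{F,v}$.

Following Ritter--Weiss \cite{RW} and Greither \cite{Gre}, Kurihara constructs from
class field theory a free $R_F$-module $\fA_F$ of rank $\#S'$ and a homomorphism
\[
\psi_F:\fA_F\to\bigoplus_{v\in S'}W_{F,v}.
\]
The construction involves a splitting, which we fix by the same infinite place of
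$k$ for all $F$, as in \cite[\S3.2]{Kur}.
It has the following unconditional properties.

\begin{prop}[{\cite[\S2.2 and \S3.2]{Kur}; for (b) see also \cite[Appendix B.1]{DK}}]
\label{prop:RW}
\leavevmode
\begin{itemize}
\item[(a)]
The cokernel of $\psi_K$ is isomorphic to $(\Cl_K^T\otimes\Z_p)^-$.
\item[(b)]
There is a natural map $\fA_K\to\fA_F$ which identifies $\fA_K\otimes_RR_F$ with
$\fA_F$. It forms a commutative square with $\psi_K$, $\psi_F$ and the maps
$W_{K,v}\to W_{F,v}$.
\end{itemize}
\end{prop}

\begin{rem}
In the construction, the transition maps come from norms.
Let us check that they are the coordinatewise maps used in (b).
Before induction to $G$, the local module at a finite $v$ is an extension of the
augmentation ideal $\Delta D_v\subset\Z[D_v]$ by the value group $\Z$, which is
generated by $(0,\nu_{D_v/I_v})$.
Both maps induce restriction on $\Delta D_v$, and multiplication by the residue
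degree in $K/F$ on $\Z$.
Their difference is thus a $D_v$-homomorphism $\Delta D_v\to\Z$, and every such
homomorphism is zero.
\end{rem}

Let $\Sigma\subset S'$ contain $S_\infty$ and the primes ramified in $F/k$.
Define $\psi_{F,\Sigma}:\fA_F\to\bigoplus_{v\in S'}R_F$ by composing $\psi_F$ with
\begin{equation}\label{eq:coord}
\begin{cases}
\text{the identity}&\text{at }v\in S_\infty,\\
(x,y)\mapsto x&\text{at }v\in\Sigma\setminus S_\infty,\\
(x,y)\mapsto y&\text{at }v\in S'\setminus\Sigma.
\end{cases}
\end{equation}
This is the base change to $R_F$ of the map with the same name in \cite[\S3.2]{Kur}.
Let $\theta_{F,\Sigma}$ be the image of
$\omega_T\prod_{v\in\Sigma\setminus S_\infty}u_v$ in $R_F\otimes\Q$.
Multiplication by $u_v$ removes the Euler factor at $v$, so $\theta_{F,\Sigma}$ is
the usual $(\Sigma,T)$-Stickelberger element of $F/k$.

\begin{prop}[{\cite[Proposition 3.5]{Kur}}]\label{prop:St}
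If eTNC holds for $K/k$, in the form of \cite[Conjecture 3.6]{BKS}, then for all
$F$ and $\Sigma$ as above
\begin{equation}\label{eq:St}
\det(\psi_{F,\Sigma})\,R_F=\theta_{F,\Sigma}\,R_F.
\end{equation}
\end{prop}

This is a weak form of the hypothesis itself.
Indeed, the minus part of eTNC amounts to the existence of one basis of $\fA_K$ for
which $\det(\psi_{F,\Sigma})=\theta_{F,\Sigma}$ for all $F$ and $\Sigma$
(see \cite[\S1.1]{DKS}).

\subsection{Proof of the formula}

For $v\in S_\infty$, let $\iota_v$ be the identity of $R$.
Fix a basis of $\fA_K$, and let $\delta\in R\otimes\Q$ be the determinant of
$(\bigoplus_{v\in S'}\iota_v)\circ\psi_K$.
For $P\subset S$, put
\[
m_P=\prod_{v\in P}\nu_{I_v}\prod_{v\in S\setminus P}u_v.
\]

\begin{lem}\label{lem:descent}
Assume \eqref{eq:St} for all $F$ and $\Sigma$.
Then $m_P\,\delta R=m_P\,\omega_TR$ for every $P\subset S$.
\end{lem}

\begin{proof}
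Let $H$ be the subgroup generated by the $I_v$ with $v\in P$.
The element $\nu=\prod_{v\in P}\nu_{I_v}$ satisfies $\sigma\nu=\nu$ for $\sigma\in H$.
If $j\in H$, then $\nu=0$ in $R$ and there is nothing to prove.

Otherwise $F=K^H$ is a CM-field, and $F/k$ is unramified outside
$\Sigma=S_\infty\cup(S\setminus P)$.
Multiplication by $\nu$ on $R\otimes\Q$ factors through $R_F\otimes\Q$, and
$R\to R_F$ is onto.
By \eqref{eq:St}, it therefore suffices to show that
$\delta\prod_{v\in S\setminus P}u_v$ has image $\det(\psi_{F,\Sigma})$ in
$R_F\otimes\Q$.

In the matrix defining $\delta$, multiply column $v$ by $u_v$ for each
$v\in S\setminus P$.
By \eqref{eq:iota}, this replaces $\iota_v$ with $(x,y)\mapsto x$.
For $v\in S'\setminus\Sigma$, the image of $e_v$ in $R_F\otimes\Q$ is $1$, so
$\iota_v(x,y)$ and $y$ have the same image there.
By Proposition \ref{prop:RW}(b) and \eqref{eq:coord}, the image of the new matrix
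is the matrix of $\psi_{F,\Sigma}$ in the induced basis of $\fA_F$.
\end{proof}

\begin{proof}[Proof of the first equality of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:key} to $\psi_K$.
At an infinite place we use the datum $I=D=1$, for which $\iota$ identifies $W$
with $\Z[G]$.
Whenever $I=1$ we have $\EE=\Z[G]$.
Hence Proposition \ref{prop:RW}(a) gives
\[
\Fitt_R\bigl((\Cl_K^T\otimes\Z_p)^-\bigr)
=\delta\prod_{v\in S}(\nu_{I_v},u_v\JJ_v)R
=\sum_{P\subset S}m_P\,\delta\prod_{v\in S\setminus P}\JJ_vR.
\]
By Proposition \ref{prop:St} and Lemma \ref{lem:descent}, we may replace $\delta$
with $\omega_T$ in each summand.
The sum then equals $\omega_T\prod_{v\in S}\EE_vR$.
\end{proof}

\begin{rem}\label{rem:uncond}
The transpose of $\psi_{F,\Sigma}$ presents the minus $p$-part of the
$(\Sigma,T)$-Selmer module of \cite{BKS}, taken with the covariant action
(see \cite[\S2.1]{Kur}).
So \eqref{eq:St} says that $\theta_{F,\Sigma}$ generates the Fitting ideal of that
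module.
Gambheera and Popescu \cite[Theorem 1.14]{GP} deduced this from \cite{DK} without
assuming eTNC.
With their theorem in place of Proposition \ref{prop:St}, the proof above is
unconditional.
\end{rem}

\section{Computation of the minors}\label{sec:minors}

In this section we prove Theorems \ref{thm:key} and \ref{thm:shift}.
Nothing from \S\ref{sec:class} is used.

\subsection{A presentation of $W$}

Fix a local datum and a decomposition of $I$ as in Definition \ref{defn:E}.
Choose a lift $\widetilde\varphi\in D$ of $\varphi$ and a generator $\sigma_l$ of
each $C_l$, and put
\[
\tau_0=1-\widetilde\varphi^{-1},\qquad \tau_l=\sigma_l-1\quad(1\le l\le s).
\]
Then $\II_I=(\tau_1,\dots,\tau_s)$, $\II_D=(\tau_0,\dots,\tau_s)$, and
$\nu_l\tau_l=0$ for $l\ge1$.
Let $b_0,\dots,b_s$ be the standard basis of $\Z[G]^{s+1}$.
We give names to the following vectors:
\begin{align*}
&\text{the {\it loop} at $l$:} &&\nu_lb_l &&(1\le l\le s),\\
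&\text{the {\it edge} $\{l,m\}$:} &&\tau_lb_m-\tau_mb_l &&(0\le l<m\le s).
\end{align*}

\begin{lem}\label{lem:pres}
The map
\[
\pi:\Z[G]^{s+1}\to W,\qquad
\pi(z_0,\dots,z_s)=\Bigl(\sum_{l=0}^sz_l\tau_l,\ \overline{z_0}\Bigr)
\]
is surjective, and the loops and edges generate its kernel.
\end{lem}

\begin{proof}
If $(x,y)\in W$ and $z_0$ lifts $y$, then $x-z_0\tau_0\in(\tau_1,\dots,\tau_s)$.
Thus $\pi$ is surjective.
It visibly kills the loops and edges.

Let $z\in\Ker\pi$.
Then $z_0\in(\tau_1,\dots,\tau_s)$, so we can make $z_0=0$ by subtracting multiples
of the edges $\{0,m\}$.
Suppose now that $z$ is supported in $\{1,\dots,m\}$ with $m\ge1$.
Then $z_m\tau_m$ vanishes in $\Z[G/C_1\cdots C_{m-1}]$.
In this quotient $\sigma_m$ still has order $\#C_m$, so the annihilator of $\tau_m$
is generated by $\nu_m$.
Hence $z_m\in(\tau_1,\dots,\tau_{m-1},\nu_m)$.
Using the edges $\{l,m\}$ with $1\le l<m$ and the loop at $m$, we can make $z$
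supported in $\{1,\dots,m-1\}$.
Repeating this reduces $z$ to zero.
\end{proof}

\subsection{Spanning trees}

\begin{lem}\label{lem:tree}
Let $V\subset\{0,\dots,s\}$ have $r+1$ elements, where $r\ge1$.
Let $\Gamma$ be a graph on $V$ with $r$ edges, and $d_l$ the degree of the vertex $l$.
Form the square matrix, with columns indexed by $V$, whose rows are a vector
$(z_l)_{l\in V}$ and the edges of $\Gamma$.
Its determinant is
\[
\pm\prod_{l\in V}\tau_l^{\,d_l-1}\cdot\sum_{l\in V}z_l\tau_l
\]
if $\Gamma$ is a tree, and zero otherwise.
As $\Gamma$ runs over the trees on $V$, the product $\prod_l\tau_l^{\,d_l-1}$ runs
over all monomials of degree $r-1$ in the $\tau_l$ with $l\in V$.
\end{lem}

\begin{proof}
The first claim is a polynomial identity, so we may treat the $\tau_l$ and $z_l$ as
indeterminates.
Multiply column $l$ by $\tau_l$, and divide the row of each edge $\{l,m\}$ by
$\tau_l\tau_m$.
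This divides the determinant by $\prod_l\tau_l^{\,d_l-1}$, and the rows become
$(z_l\tau_l)_l$ and the $b_m-b_l$.
Adding all the other columns to the first turns it into
$(\sum_lz_l\tau_l,0,\dots,0)^{\mathrm{t}}$.
The complementary minor is that of the oriented incidence matrix of $\Gamma$ with
the first vertex deleted.
For a tree it is $\pm1$, by expanding repeatedly along the column of a leaf other
than the first vertex.
If $\Gamma$ is not a tree, it contains a cycle, whose rows are linearly dependent.

The degrees of a tree on $V$ are positive and have sum $2r$.
For the second claim we must realize every such family $(d_l)$.
This is clear for $r=1$.
For $r\ge2$, there are vertices with $d_l=1$ and $d_m\ge2$.
Remove $l$, lower $d_m$ by one, take a tree by induction, and join $l$ to $m$.
\end{proof}

For a list $\rho$ of $s$ distinct loops and edges, let $\lambda_\rho(z)$ be the
determinant whose rows are $z\in\Z[G]^{s+1}$ and the members of $\rho$.

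\begin{prop}\label{prop:minors}
We have $\lambda_\rho=c_\rho\cdot(\iota\circ\pi)$ for elements $c_\rho\in\Q[G]$
which, as $\rho$ varies, generate $\EE$ over $\Z[G]$.
\end{prop}

\begin{proof}
Let $L\subset\{1,\dots,s\}$ be the set of vertices whose loops occur in $\rho$.
Then $\rho$ contains $r=s-\#L$ edges, and $V=\{0,\dots,s\}\setminus L$ has $r+1$
elements.
Expanding along the loops, we find that $\lambda_\rho(z)$ is $\pm\nu_L$ times the
determinant of the remaining rows, restricted to the columns in $V$.

If $r=0$, this is $\pm\nu_Iz_0$.
By \eqref{eq:iota}, we may take $c_\rho=\pm\nu_I$.

Let $r\ge1$.
We repeatedly use that $\nu_L\tau_l=0$ for $l\in L$.
If an edge of $\rho$ has an endpoint $l\in L$, its restriction to $V$ is a multiple
of $\tau_l$, so $\lambda_\rho=0$.
Otherwise the edges form a graph on $V$, and Lemma \ref{lem:tree} applies.
By \eqref{eq:iota},
\[
\nu_L\sum_{l\in V}z_l\tau_l=\nu_L\sum_{l=0}^sz_l\tau_l=\nu_L\,u\,\iota(\pi(z)).
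\]
So we may take $c_\rho=\pm u\,\nu_L\prod_{l\in V}\tau_l^{\,d_l-1}$ if the edges form
a tree on $V$, and $c_\rho=0$ if they do not.
All monomials of degree $r-1$ in the $\tau_l$ with $l\in V$ occur here, and $\nu_L$
kills any monomial involving a $\tau_l$ with $l\in L$.
Hence the $c_\rho$ with a given $L$ generate $u\,\nu_L\,\II_D^{\,r-1}$.
The sum of these over $L\subsetneq\{1,\dots,s\}$ is $u\JJ$.
\end{proof}

\begin{eg}
Let $s=2$.
Up to sign, the two loops give $\nu_I$, the loop at $l$ with the opposite edge gives
$u\nu_l$, and the two edges through $l$ give $u\tau_l$.
This matches $\JJ=(\nu_1,\nu_2,\tau_0,\tau_1,\tau_2)$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $\pi_t:R^{s_t+1}\to W_t\otimes_{\Z[G]}R$ be the base change of the map of
Lemma \ref{lem:pres} for the $t$-th datum.
Write the image under $\psi$ of the $i$-th basis vector as $(\pi_t(z_{it}))_t$.
Then $\Coker\psi$ is presented by a matrix with $n+\sum_ts_t$ columns, divided into
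$n$ blocks.
Its rows are the $n$ vectors $(z_{i1},\dots,z_{in})$ and, in each block, the loops
and edges.

Any $s_t+1$ loops and edges of block $t$ have determinant zero, because by
Proposition \ref{prop:minors} each $\lambda_\rho$ vanishes on $\Ker\pi_t$.
By Laplace expansion, a non-zero maximal minor contains at most $s_t$ of them.
Counting rows, we see that it consists of all $n$ vectors $(z_{i1},\dots,z_{in})$
and a list $\rho_t$ of exactly $s_t$ loops and edges for each $t$.
By Lemma \ref{lem:block} and Proposition \ref{prop:minors}, the minor given by any
such choice is
\[
\pm\det\bigl(\lambda_{\rho_t}(z_{it})\bigr)_{i,t}
=\pm\det\bigl(c_{\rho_t}\,\iota_t(\pi_t(z_{it}))\bigr)_{i,t}
=\pm c_{\rho_1}\cdots c_{\rho_n}\,\delta.
\]
These elements generate $\delta\,\EE_1\cdots\EE_nR$.
\end{proof}

\subsection{The shifted Fitting ideal}\label{ss:shift}

It remains to recover the formulation in terms of shifts.

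\begin{proof}[Proof of Theorem \ref{thm:shift}]
A character $\chi$ of $G$ sends $h$ to $1$ if it is non-trivial on $I$, and to
$1-\chi(\varphi)^{-1}+\#I\neq0$ otherwise.
Thus $h$ is invertible in $\Q[G]$, and $A$ is finite.

By \eqref{eq:iota}, the map $\iota$ is injective, and $f=h\iota$ is given by
$f(x,y)=x+\nu_Iy$.
(This is the map introduced in \cite[\S3.2]{AK}.)
Evaluating it on the $\pi(b_l)$, we see that it embeds $W$ in $\Z[G]$ as the ideal
$(\tau_0+\nu_I,\tau_1,\dots,\tau_s)$, whose quotient is $A$.
The integer $a=\#A$ therefore equals $f(w)$ for some $w\in W$, and we have an exact
sequence
\[
0\to W/\Z[G]w\overset{f}{\longrightarrow}\Z[G]/(a)\to A\to0.
\]
Theorem \ref{thm:key} with $n=1$ and $\delta=\iota(w)=ah^{-1}$ now gives
\[
\Fitt^{[1]}_{\Z[G]}(A)=a^{-1}\Fitt_{\Z[G]}(W/\Z[G]w)=h^{-1}\EE.
\]
This proves Theorem \ref{thm:shift}, and with it the second equality of
Theorem \ref{thm:main}.
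\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
M.~Atsuta and T.~Kataoka,
\emph{Fitting ideals of class groups for CM abelian extensions},
Algebra Number Theory \textbf{17} (2023), 1901--1924.
Numbering as in the April 2021 version, arXiv:2104.14765.

\bibitem{BBDS}
D.~Bullach, D.~Burns, A.~Daoud and S.~Seo,
\emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems},
arXiv:2111.14689.

\bibitem{BKS}
D.~Burns, M.~Kurihara and T.~Sano,
\emph{On zeta elements for $\mathbb{G}_m$},
Doc. Math. \textbf{21} (2016), 555--626.

\bibitem{DK}
S.~Dasgupta and M.~Kakde,
\emph{On the Brumer--Stark conjecture},
Ann. of Math. (2) \textbf{197} (2023), 289--388.

\bibitem{DKS}
S.~Dasgupta, M.~Kakde and J.~Silliman,
\emph{On the minus part of the equivariant Tamagawa number conjecture for an
abelian CM extension of a totally real field},
arXiv:2312.09849.

\bibitem{GP}
R.~Gambheera and C.~D.~Popescu,
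\emph{An unconditional equivariant main conjecture in Iwasawa theory and applications},
arXiv:2303.13603.

\bibitem{Gre}
C.~Greither,
\emph{Determining Fitting ideals of minus class groups via the equivariant Tamagawa
number conjecture},
Compos. Math. \textbf{143} (2007), 1399--1426.

\bibitem{GK}
C.~Greither and M.~Kurihara,
\emph{Tate sequences and Fitting ideals of Iwasawa modules},
Algebra i Analiz \textbf{27} (2015), no.~6.

\bibitem{GKT}
C.~Greither, M.~Kurihara and H.~Tokio,
\emph{The second syzygy of the trivial $G$-module, and an equivariant main conjecture},
in: Development of Iwasawa Theory, Adv. Stud. Pure Math. \textbf{86}, 2020.

\bibitem{Kat}
T.~Kataoka,
\emph{Fitting invariants in equivariant Iwasawa theory},
in: Development of Iwasawa Theory, Adv. Stud. Pure Math. \textbf{86}, 2020.

\bibitem{Kur}
M.~Kurihara,
\emph{Notes on the dual of the ideal class groups of CM-fields},
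J. Th\'eor. Nombres Bordeaux \textbf{33} (2021), 971--996.
Numbering as in arXiv:2006.05803.

\bibitem{KM}
M.~Kurihara and T.~Miura,
\emph{Stickelberger ideals and Fitting ideals of class groups for abelian number fields},
Math. Ann. \textbf{350} (2011), 549--575.

\bibitem{PY}
C.~D.~Popescu and W.~Yin,
\emph{A sum formula for higher Fitting ideals and its arithmetic applications},
arXiv:2612.34549.

\bibitem{RW}
J.~Ritter and A.~Weiss,
\emph{A Tate sequence for global units},
Compositio Math. \textbf{102} (1996), 147--178.

\end{thebibliography}

\end{document}
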